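# Sharp asymptotics for complex mKdV equations with rough, slowly decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behavior of small solutions of $\partial_tu+\partial_x^3u=a|u|^2\partial_xu+bu^2\partial_x\bar u$ for all real $a,b$. We assume only that the profile at time $1$ has a bounded Fourier transform and a square integrable moment of order $s>1/2$, and this range of $s$ is optimal. The case $s=1$ removes the $H^2$ hypothesis from a theorem of Stewart on the complex mKdV equation. We also improve each of the three error bounds in that theorem. In particular, the solution approaches a self-similar solution at the optimal rate $t^{-1/3-(2s-1)/6}$, and we identify this self-similar solution exactly in terms of the data. The proof does not use complete integrability.

## 1. Introduction

This paper concerns the complex modified Korteweg–de Vries (mKdV) equations
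$$\partial_tu+\partial_x^3u=N(u):=a|u|^2\partial_xu+bu^2\partial_x\bar u,\qquad a,b\in\mathbb R. \tag{1.1}$$
The case $(a,b)=(-1,0)$ arises in the motion of vortex filaments. The cases $b=0$ and $a=3b$ (the Sasa–Satsuma equation) are completely integrable. We write
$$\lambda=\frac{a+b}3,\quad \kappa=\frac{a-2b}6,\quad \tau=(3t)^{1/3},\quad y=\frac x\tau,\quad \hat f(\xi)=\int e^{-ix\xi}f\,dx,$$
and call $f(t)=e^{t\partial_x^3}u(t)$ the profile of $u$.

### 1.1. Known results

For real solutions, the asymptotics were found by Deift and Zhou [DZ] through inverse scattering. Small data proofs that avoid integrability are due to Hayashi and Naumkin [HN1, HN2], Germain, Pusateri and Rousset [GPR], and Harrop-Griffiths [HG]. The last of these obtains the error $t^{-1/3}|y|^{-3/8}$ in the oscillatory region. Correia, Côte and Vega [CCV] treat real profiles in a critical space without Sobolev regularity. For the real defocusing equation, Chen and Liu [CL] use inverse scattering to handle large data with $\langle x\rangle^su_0\in L^2$, $s>1/2$. When $s=1$ they obtain the error $t^{-1/2}$ for bounded $y$.

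For complex solutions, inverse scattering applies in the integrable cases; see for instance [HXF, HL]. The work closest to ours is Stewart's [St, Theorem 1.1]. He takes $(a,b)=(-1,0)$ and $f(1)=u_*\in H^2$ with $\|\hat u_*\|_\infty+\|xu_*\|_2\le\epsilon$, and proves:

- the bound $\epsilon t^{-1/3}y^{-3/4}$ on the right;
- modified scattering on the left, with error $\epsilon t^{-1/3}|y|^{-9/28}$;
- convergence to an unspecified self-similar solution, with error $\epsilon t^{-1/2+C\epsilon^2}$.

He also sketches an extension to other $a,b$. His Remarks 2 and 3 leave open whether the $H^2$ hypothesis can be dropped, and whether data in his space can be prescribed at $t=0$.

### 1.2. Main results

Let $X^s$ be the space of tempered distributions with finite norm
$$\|f\|_{X^s}=\|\hat f\|_\infty+\|\langle x\rangle^{s-1}xf\|_2 .$$
Stewart's norm is the case $s=1$, and the spaces grow as $s$ decreases. They contain the Dirac mass. By a *solution* on $[1,\infty)$ we mean a distributional solution whose profile is weakly continuous and locally bounded in $X^s$. For $s>1/2$ the nonlinearity makes sense, because $u(t)\in H^1_{\rm loc}$ by Lemma 3.1.

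Three objects enter the asymptotics. The first is the phase correction
$$\Omega[W](\xi)=\frac{\operatorname{sgn}\xi}{4\pi}\Big((a-b)|W(\xi)|^2+2b|W(-\xi)|^2\Big).$$
The second is the Painlevé equation
$$\sigma''=y\sigma+\lambda|\sigma|^2\sigma. \tag{1.2}$$
The third is a scale invariant functional. Given $v$, solve
$$\Phi'=\mathbf M(v)\Phi,\quad \Phi(+\infty)=I,\qquad \mathbf M(v)=\begin{pmatrix}0&v\\ \kappa\bar v&0\end{pmatrix},$$
and set $\mathsf p[v]=-\lim_{x\to-\infty}\Phi_{12}(x)/\Phi_{11}(x)$.

**Theorem 1.1.** *Let $a,b\in\mathbb R$, $\frac12<s\le1$ and $\beta=\frac{2s-1}6$. There is $\epsilon_0>0$ with the following property. If $\|u_*\|_{X^s}\le\epsilon\le\epsilon_0$, then (1.1) has a unique solution on $[1,\infty)$ with $u(1)=e^{-\partial_x^3}u_*$, and*
$$|u(t,x)|\lesssim\epsilon t^{-1/3}\langle y\rangle^{-1/4}. \tag{1.3}$$
*Moreover, there are a function $W$ with $|W|\lesssim\epsilon$ and a solution $\sigma$ of (1.2) with $|\sigma|\lesssim\epsilon\langle y\rangle^{-1/4}$ such that the following hold, with $S=\tau^{-1}\sigma(y)$.*

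**(i)** *For $y\ge1$ we have $|S|\lesssim\epsilon t^{-1/3}e^{-y}$ and*
$$|u-S|\lesssim\epsilon t^{-1/3-\beta+C\epsilon^2}y^{-(s-1/4)}.$$

**(ii)** *For $y\le-1$ and $\xi_0=\sqrt{|x|/(3t)}$,*
$$\begin{aligned}u={}&\frac1{\sqrt{12\pi t\xi_0}}\sum_\pm W(\pm\xi_0)\exp\Big(\mp2it\xi_0^3\pm\frac{i\pi}4+i\Omega[W](\pm\xi_0)\log(\tau\xi_0)\Big)\\&+O\Big(\epsilon t^{-1/3}|y|^{-3/4}+\epsilon t^{-1/3-\beta+C\epsilon^2}|y|^{-(2s+1)/8}\Big).\end{aligned}$$

**(iii)** *For all $y\in\mathbb R$,*
$$|u-S|\lesssim\epsilon t^{-1/3-\beta}\quad(s<1),\qquad |u-S|\lesssim\epsilon t^{-1/2}\langle y\rangle^{C\epsilon^2}\quad(s=1).$$

**(iv)** *Among solutions of (1.2) obeying the stated bound, $\sigma$ is determined by the improper integral $\alpha=\int\sigma=O(\epsilon)$. This number is given by*
$$\alpha\,\frac{\tanh(\sqrt\kappa\,|\alpha|)}{\sqrt\kappa\,|\alpha|}=\mathsf p[u(1)].$$

The quotient in (iv) is read as $1$ when $\kappa\alpha=0$. For Stewart's equation $\kappa=-1/6$, and the quotient is $\tan(|\alpha|/\sqrt6)/(|\alpha|/\sqrt6)$.

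For data at $t=0$, [St, Corollary 1.2] assumes smallness in $H^2$ and of $xu_0$ in $L^2$. We need only an arbitrarily small amount of regularity.

**Corollary 1.2.** *Let $m>0$ and $\frac12<s\le1$, and let $\|u_0\|_{H^m}+\|\langle x\rangle^su_0\|_2\le\epsilon$ be sufficiently small. Then the solutions issued from $C_c^\infty$ approximations of $u_0$ in this norm converge to a unique global solution with $u(0)=u_0$. For $t\ge1$ it satisfies the conclusions of Theorem 1.1, and $\mathsf p[u(1)]=\mathsf p[u_0]$.*

**Proposition 1.3.** *These results are sharp in the following respects.*

(a) *None of the exponents $s-\frac14$ in (i), $\frac{2s+1}8$ in (ii), and $\frac13+\beta$ in (iii) can be increased. For the last one this is true even at $x=0$.*

(b) *If $s=1$ and $a+b\ne0$, the factor $\langle y\rangle^{C\epsilon^2}$ in (iii) cannot be replaced by a constant.*

(c) *If $s\le\frac12$, the bound (1.3) fails.*

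(d) *If $a\ne b$, then for every $\epsilon>0$ there are Schwartz solutions with $\|\langle x\rangle u(0)\|_2\le\epsilon$ for which $\sup_{0<t<\epsilon}\|f(t)\|_{X^s}$ is arbitrarily large.*

Part (d) answers Stewart's second question negatively, in the sense that $X^1$ bounds on the profile do not propagate from $t=0$. Smallness cannot be dropped when $a+b<0$, because of solitary waves. We do not decide whether the factors $t^{C\epsilon^2}$ in (i) and (ii) can be removed, or whether the asymptotics of Corollary 1.2 survive at $m=0$.

### 1.3. Main difficulties

The nonlinearity is not a derivative, so the scaling derivative of $u$ cannot be integrated in $x$ as in the real case. For this reason [St] uses a space-time resonance analysis. We observe that the direct analogue
$$z=xu-3t\partial_x^2u+3t\lambda|u|^2u$$
of the quantity of Hayashi and Naumkin nevertheless solves a homogeneous linear equation. The mean of $u$ is not conserved either, but $\mathsf p[u]$ is, for every $a$ and $b$. Both facts are suggested by the Hasimoto correspondence between (1.1) and curve flows on surfaces of constant curvature (see [On]). We verify them by direct computation.

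Two difficulties remain. When $s<1$, the function $z$ need not be in $L^2$, and $u\partial_xu$ need not be bounded. In addition, the energy estimate loses a factor $t^{C\epsilon^2}$, which must be removed to obtain (iii).

### 1.4. Plan of the proof

We truncate the data at dyadic distances and compare the resulting solutions, in the spirit of Bona and Smith [BS]. Kato's smoothing weight [Ka] controls the unbounded part of $\partial_xu$. We bound $\hat f$ by testing with wave packets, following Ifrim and Tataru [IT] and [HG]. Finally, a normal form (cf. [Sh]) gives a monotone $H^1$ energy for a smooth model of the adjoint flow. By duality, this removes the loss in a norm slightly weaker than $L^2$.

### 1.5. Organization of the paper

Sections 2–4 contain notation and estimates at a fixed time. Section 5 reduces Theorem 1.1 to smooth data. Sections 6 and 7 prove the global bounds, and Sections 8 and 9 prove the asymptotics. Section 10 proves Corollary 1.2 and Proposition 1.3.

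## 2. Preliminaries

Put $\theta=s-\frac12=3\beta$. Constants may depend on $a,b,s$. We write $\langle v,w\rangle=\int v\bar w$, and identify $\mathbb C$ with $\mathbb R^2$ through $v\cdot w=\Re(v\bar w)$. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac32,\frac32]$, and let $\chi_\ell=\chi(\cdot/\ell)$.

Let $\mathcal C(u)=|u|^2u$, $j=\Im(\bar uu_x)$ and $q=-u_{xx}+\lambda\mathcal C(u)$. Then (1.1) reads
$$u_t=q_x+4i\kappa ju,\qquad\text{and}\qquad \Im(\bar uq)=-j_x. \tag{2.1}$$
It follows that $\int|u|^2$ and $\int(|u_x|^2+\frac\lambda2|u|^4)$ are conserved. Equation (1.1) is locally wellposed in $H^1$, with a lifespan depending only on the norm, and higher regularity persists [La, Sta]. Together with the usual weighted energy estimates [Ka], this shows that Schwartz data give global solutions, continuous in time with values in the Schwartz class.

Let $\mathcal A=e^{-\partial^3/3}$, which is convolution with $\operatorname{Ai}$, and let $\mathcal L=y-\partial_y^2$. Then $\mathcal L\mathcal A=\mathcal Ax$. With $r=\log\tau$, set
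$$U(r,y)=\tau u(t,\tau y),\qquad F(r,x)=\tau f(t,\tau x),\qquad Z[U]=\mathcal LU+\lambda\mathcal C(U).$$
Thus $U=\mathcal AF$ and $Z[U](r,y)=z(t,\tau y)$. With $Z=Z[U]$ and $J=\Im(\bar UU_y)$, we have
$$U_r=Z_y+4i\kappa JU,\qquad J_y=-\Im(\bar UZ). \tag{2.2}$$

Most estimates use the weaker norm $\|F\|=\|\hat F\|_\infty+[F]\lesssim\|F\|_{X^s}$, where
$$[F]=\|xF\|_{L^2(|x|<2)}+\sup_{\ell\ge1}\ell^s\|F\|_{L^2(|x|>\ell)}.$$
Directly from the definition,
$$[F]\lesssim\sup_{\ell\ge1}\ \ell^s\inf_{F=F_1+F_2}\big(\|F_1\|_2+\ell^{-1}\|xF_2\|_2\big). \tag{2.3}$$
Dyadic summation and Cauchy–Schwarz give, for $\ell\ge1$,
$$\|F\|_{L^1(|x|>\ell)}\lesssim\ell^{-\theta}[F],\qquad |\hat F(\eta)-\hat F(\eta')|\lesssim\big(|\eta-\eta'|^\theta+|\eta-\eta'|\big)[F]. \tag{2.4}$$
Finally, let $\varphi_0=\mathcal A\chi$. This is a Schwartz function with
$$\langle\operatorname{Ai},\varphi_0\rangle=1,\qquad |\langle\mathcal AF,\varphi_0\rangle-\hat F(0)|\lesssim[F]. \tag{2.5}$$

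## 3. Linear estimates

Recall that $|\operatorname{Ai}^{(k)}(y)|\lesssim\langle y\rangle^{k/2-1/4}$, with superexponential decay on the right. The functions $\operatorname{Ai}_\pm=\frac12(\operatorname{Ai}\pm i\operatorname{Bi})$ have the expansions
$$\operatorname{Ai}_\pm(-\eta^2)=(4\pi\eta)^{-1/2}e^{\pm i(\pi/4-2\eta^3/3)}\big(1+O(\eta^{-3})\big),\qquad\eta\ge1,$$
which may be differentiated. For $k=0,1$ and $\ell\ge1$ we have
$$\|\operatorname{Ai}^{(k)}(y-\cdot)\|_{L^2(|x|<4\ell)}\lesssim\ell^{1/2}(\ell+|y|)^{k/2-1/4}. \tag{3.1}$$

Let $y=-\eta^2$ with $\eta$ large, and let $1\le\rho\le2\eta^{1/2}$. Taylor expansion of the phase gives
$$\chi_\rho(x)\operatorname{Ai}_\pm^{(k)}(y-x)=\operatorname{Ai}_\pm^{(k)}(y)e^{\mp i\eta x}g_\pm(x/\rho),$$
where $g_\pm(0)=1$ and the $g_\pm$ range over a bounded subset of $C_c^\infty$. Hence
$$\partial_y^k\mathcal A(\chi_\rho F)(y)=\sum_\pm\operatorname{Ai}^{(k)}_\pm(y)\int\hat F(\pm\eta+\zeta/\rho)\,k_\pm(\zeta)\,d\zeta, \tag{3.2}$$
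with uniformly Schwartz kernels $k_\pm$ of integral $1$. Taking $\rho=2$, we obtain for $n\geq0$
$$\operatorname{supp}H\subset[-2,2],\ \ |\hat H(\eta)|\le\langle\eta\rangle^n\quad\Longrightarrow\quad|\partial_y^k\mathcal AH|\lesssim\langle y\rangle^{(k+n)/2-1/4}e^{-y_+}. \tag{3.3}$$
For $y\ge-C$, this bound follows directly by pairing $H$ with $\chi_2\operatorname{Ai}^{(k)}(y-\cdot)$.

**Lemma 3.1.** *Let $U=\mathcal AF$. There is a decomposition $U_y=U^\flat+U^\sharp$, linear in $F$, such that the following hold for $Y\ge1$.*

(a) $\ |U|\lesssim\langle y\rangle^{-1/4}\|F\|$, $\ |U^\flat|\lesssim\langle y\rangle^{1/4}\|F\|$, *and* $\ \|\langle y\rangle^{\theta/2}U^\sharp\|_2\lesssim[F]$.

(b) $\ \|U\|_{H^1(0,\infty)}+Y^s\|U\|_{L^2(Y,\infty)}\lesssim\|F\|$, *and* $\ |U(Y)|\lesssim Y^{1/4-s}\big(|\hat F(0)|+[F]\big)$.

(c) *At $y=-\eta^2\le-1$,*
$$\Big|U-\sum_\pm\hat F(\pm\eta)\operatorname{Ai}_\pm\Big|+\eta^{-1}\Big|U^\flat-\sum_\pm\hat F(\pm\eta)\operatorname{Ai}_\pm'\Big|\lesssim\eta^{-(1+\theta)/2}[F].$$

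(d) *The function $V=U^\flat/y$ satisfies $\int_{-\infty}^{-Y}|U-V_y|\,dy\lesssim Y^{-\theta/2}\|F\|$.*

*Proof.* Let $U_0=\mathcal A(\chi F)$, and $U_\ell=\mathcal A((\chi_{2\ell}-\chi_\ell)F)$ for dyadic $\ell\ge1$. Define
$$U^\sharp=\sum_\ell\chi_\ell U_\ell',\qquad U^\flat=U_0'+\sum_\ell(1-\chi_\ell)U_\ell'.$$
Both $U_0$ and $\mathcal LU_0$ are controlled by (3.3). By unitarity and (3.1),
$$\|U_\ell\|_2+\ell^{-1}\|\mathcal LU_\ell\|_2\lesssim\ell^{-s}[F],\qquad|U_\ell^{(k)}|\lesssim\ell^{-\theta}(\ell+|y|)^{k/2-1/4}[F].$$
Pair $\mathcal LU_\ell$ with $U_\ell$ times a smooth cutoff to $y>-4\ell$. Integration by parts gives
$$\|U_\ell'\|_{L^2(-2\ell,\infty)}^2\lesssim\|U_\ell\|_2\|\mathcal LU_\ell\|_2+\ell\|U_\ell\|_2^2\lesssim\ell^{-2\theta}[F]^2.$$
Summing in $\ell$ proves (a) and the $H^1$ bound in (b).

On $[Y,\infty)$, the terms with $\ell\le Y/8$ are exponentially small. The remaining terms sum to the bounds in (b). For the pointwise bound on $U_0$, use (3.3) with $n=1$ together with (2.4).

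For (c) with $\eta$ large, choose a dyadic $\rho\sim\eta^{1/2}$. The terms with $\ell\ge\rho$ contribute $O(\eta^{-1/2}\rho^{-\theta}[F])$. The other terms add up to (3.2), to which we apply (2.4). For bounded $\eta$, subtract $\hat F(0)\delta_0$, for which the error vanishes, and use (3.3) with $n=1$.

For (d), substitute $U_\ell''=yU_\ell-\mathcal LU_\ell$ to get
$$U-V_y=\sum\chi_\ell U_\ell+\frac1y\Big(V+\mathcal LU_0+\sum(1-\chi_\ell)\mathcal LU_\ell+\sum\chi_\ell'U_\ell'\Big).$$
The $L^1$ norm of this on $[-2Y,-Y]$ is $\lesssim(Y^{-\theta}\log2Y+Y^{-1/4})\|F\|$. Summing over dyadic $Y$ proves (d). ∎

## 4. Bounds for the self-similar term

Let $\sigma$ solve (1.2) with $|\sigma|\lesssim\epsilon\langle y\rangle^{-1/4}$. The equation and interpolation give
$$|\partial^k\sigma|+|\partial^k\mathcal L\sigma|\lesssim_k\epsilon\langle y\rangle^{k/2-1/4}. \tag{4.1}$$
The maximum principle gives $|\sigma|\lesssim\epsilon e^{-y}$ for $y\ge0$. The real and imaginary parts of $\sigma$ solve the same linear equation and have zero Wronskian. Hence $\sigma$ is a constant multiple of a real function.

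### 4.1. Stability of the Painlevé equation

For $0\le\gamma\le\frac14$, let $\|g\|_{-\gamma}$ be the least constant such that
$$|\langle g,\phi\rangle|\le\|g\|_{-\gamma}\|\phi\|_2^{1-\gamma}\|\phi\|_{H^1}^\gamma\qquad\text{for all }\phi\in H^1.$$
This norm is invariant under $\mathcal A$, and $\|g\|_{H^{-1}}\le\|g\|_{-\gamma}\le\|g\|_2$.

**Lemma 4.1.** *Let $U_1,U_2$ be smooth functions with $|U_i|\lesssim\epsilon\langle y\rangle^{-1/4}$. Put $w=U_1-U_2$, and suppose that $g=Z[U_1]-Z[U_2]\in L^2$. Then, uniformly in $\gamma$,*
$$|w|\lesssim\langle y\rangle^{\gamma/2}\|g\|_{-\gamma}+\langle y\rangle^{-1/8}|\langle w,\varphi_0\rangle|. \tag{4.2}$$
*If $w$ is a Schwartz function and $\ell\ge1$, then also*
$$|w|\lesssim\langle y\rangle^{\gamma/2-1/4}\big(\ell^{1/2}\|w\|_{-\gamma}+\ell^{-1/2}\|g\|_{-\gamma}\big). \tag{4.3}$$

*Proof.* We have $\mathcal Lw=g+O(\epsilon^2\langle y\rangle^{-1/2}|w|)$. Take a smooth function $\vartheta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The continuous kernel
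$$K(y,x)=\pi\operatorname{Bi}(y)\operatorname{Ai}(x)\mathbf 1_{x>y}+\pi\operatorname{Ai}(y)\operatorname{Bi}(x)\big(\mathbf 1_{x\le y}-\vartheta(x)\big)$$
defines a right inverse of $\mathcal L$. Let $k=0,1$. For $y\ge0$ we have $|\partial_x^kK|\lesssim e^{-c|x-y|}$. For $y\le0$, the kernel is supported in $x\ge\min(y,-1)$, and
$$|\partial_x^kK|\lesssim\langle y\rangle^{-1/4}\langle x\rangle^{k/2-1/4}e^{-x_+}.$$
Therefore
$$|Kg|\lesssim\langle y\rangle^{\gamma/2}\|g\|_{-\gamma},\qquad\int|K(y,x)|\langle x\rangle^{p-1/2}dx\lesssim\langle y\rangle^p\quad(|p|\le\tfrac18).$$
Since $w$ is bounded on the right, $w=c\operatorname{Ai}+K\mathcal Lw$, where $c=\langle w-K\mathcal Lw,\varphi_0\rangle$. Let $\mu(y)$ be the right side of (4.2) plus an arbitrary positive constant. These bounds give
$$\sup|w|/\mu\lesssim1+\epsilon^2\sup|w|/\mu,$$
which proves (4.2).

For (4.3), write $w(y)=\int\operatorname{Ai}(y-x)\,(\mathcal A^{-1}w)(x)\,dx$. Split the integral smoothly into $|x|\lesssim\ell$ and the dyadic shells beyond it. On the shells, use $\mathcal A^{-1}w=x^{-1}\mathcal A^{-1}\mathcal Lw$. By (3.1), this proves (4.3) with $\mathcal Lw$ in place of $g$. The difference is absorbed, because
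$$\|\mathcal Lw-g\|_2\lesssim\epsilon^2\sup\langle y\rangle^{1/4-\gamma/2}|w|.\qquad∎$$

If $w$ is the difference of two small solutions of (1.2), then (4.2) gives $\|\mathcal Lw\|_2\lesssim\epsilon^2|\langle w,\varphi_0\rangle|$. By (2.5), $\hat w(0)=0$ then forces $w=0$. For each such solution, $\hat\sigma$ is continuous, since $\mathcal L\sigma\in L^2$. The improper integral $\int\sigma$ converges, as one sees by writing $\sigma=(\sigma''+\mathcal L\sigma)/y$ and integrating by parts. Thus $\int\sigma=\hat\sigma(0)$, and the first assertion of (iv) follows.

### 4.2. The conserved quantity

**Lemma 4.2.** *The functional $\mathsf p$ is well defined on functions $v=\mathcal AF$ with $\|F\|$ small. On this set it is continuous under locally uniform convergence. It is conserved by Schwartz solutions of (1.1). For a small solution $\sigma$ of (1.2) with integral $\alpha$,*
$$\mathsf p[\sigma]=\alpha\,\frac{\tanh(\sqrt\kappa|\alpha|)}{\sqrt\kappa|\alpha|}.$$

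*Proof.* By Lemma 3.1(b), $\|v\|_{L^1(Y,\infty)}\lesssim Y^{-\theta}\|F\|$. Hence $\Phi$ exists, depends continuously on $v$ at each point, and satisfies $\Phi(-1)=I+O(\|F\|)$.

On $y\le-1$, take $V=O(\|F\||y|^{-3/4})$ from Lemma 3.1(d), and set $\tilde\Phi=(I-\mathbf M(V))\Phi$. Then
$$\tilde\Phi'=\big(\mathbf M(v-V')-\kappa\operatorname{diag}(V\bar v,\bar Vv)\big)\Phi=\big(\operatorname{diag}(d,\bar d)+\mathbf e\big)\tilde\Phi,$$
where
$$d=-\kappa\big(\tfrac12(|V|^2)'+i\Im(V\bar v)\big),\qquad\int_{-\infty}^{-Y}|\mathbf e|\lesssim Y^{-\theta/2}\|F\|.$$
The diagonal entries of $\Delta=\exp\int_{-1}^y\operatorname{diag}(d,\bar d)$ have modulus close to $1$. It follows that $\Delta^{-1}\tilde\Phi$ converges, at the rate $|y|^{-\theta/2}$, to a matrix close to $I$. Multiplication by $\Delta$ does not change the ratio of the entries in the first row. Multiplication by $I-\mathbf M(V)$ changes it by $O(|y|^{-3/4})$. So the limit defining $\mathsf p$ exists uniformly in $v$, which also proves continuity.

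For a Schwartz solution, (2.1) gives the identity
$$\partial_t\mathbf M(u)-\partial_x\mathbf N+[\mathbf M(u),\mathbf N]=0,\qquad\mathbf N=\mathbf M(q)+2i\kappa j\operatorname{diag}(1,-1).$$
This is the zero curvature equation of [AKNS] at spectral parameter $0$, where it holds for every $\lambda$. Thus $\Phi_t-\mathbf N\Phi$ solves the same equation in $x$ as $\Phi$ and vanishes at $+\infty$. It is therefore zero, and $\Phi(t,-\infty)$ is constant.

Finally, the matrices $\mathbf M(\sigma(y))$ commute with each other, so $\Phi(-\infty)=\exp(-\mathbf M(\alpha))$. The formula follows from $\mathbf M(\alpha)^2=\kappa|\alpha|^2I$. ∎

## 5. Reduction of the main theorem

Sections 6–9 prove the following statement.

**Theorem 5.1.** *Let $u_*\in C_c^\infty$ and $\|u_*\|_{X^s}\le\epsilon\le\epsilon_0$. Then the Schwartz solution with $f(1)=u_*$ satisfies (i)–(iv). In addition,*
$$\sup_{t\ge1}\|F\|_{X^s}\lesssim\epsilon, \tag{5.1}$$
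$$\hat f(t,\xi)=W(\xi)e^{i\Omega[W](\xi)\log(\tau|\xi|)}+O\big(\epsilon(\tau|\xi|)^{-\theta/2}\big)\qquad(\tau|\xi|\ge1). \tag{5.2}$$

*Proof of Theorem 1.1.* Let $\varrho_n$ be a standard mollifier at scale $1/n$, and put $u_{*,n}=\chi_n(\varrho_n*u_*)$. We have
$$x(\varrho_n*u_*)=\varrho_n*(xu_*)+(x\varrho_n)*u_*,\qquad\|(x\varrho_n)*u_*\|_2\lesssim n^{-1/2}\|\hat u_*\|_\infty.$$
Hence $\|u_{*,n}\|_{X^s}\lesssim\epsilon$.

By (5.1) and Lemma 3.1, the solutions $u_n$ are bounded in $L^\infty_{\rm loc}H^1_{\rm loc}$, and $\partial_tu_n$ is bounded in $L^\infty_{\rm loc}H^{-2}_{\rm loc}$. Along a subsequence, $u_n$ converges locally uniformly and $\partial_xu_n$ converges weakly in $L^2_{\rm loc}$. The limit is a solution with the required data. It satisfies (5.1), and therefore (1.3).

By (2.4), $\hat f_n(t)\to\hat f(t)$ pointwise. For fixed $\xi\neq0$, any limit point of the pair $W_n(\pm\xi)$ satisfies (5.2), and (5.2) determines this pair. So $W_n$ converges pointwise. By (4.1), we may also assume that $\sigma_n$ converges locally uniformly. Now (i)–(iii) and (5.2) pass to the limit, and so does (iv), by Lemma 4.2. Uniqueness is Lemma 6.3 below. ∎

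The same compactness argument, together with uniqueness, shows that weak convergence of small data in $X^s$ implies locally uniform convergence of the solutions.

## 6. The weighted energy estimate

Let $P=\partial_t+\partial_x^3$ and $L=x-3t\partial_x^2$. These operators commute.

**Lemma 6.1.** *For a smooth solution of (1.1),*
$$Pz=a|u|^2z_x+bu^2\bar z_x+(a-2b)\,u_x(\bar uz-u\bar z). \tag{6.1}$$

*Proof.* We have $z=xu+3tq$. By (2.1),
$$u+xu_x+3tu_t=z_x+12i\kappa tju,\qquad3tj_x=-\Im(\bar uz).$$
The real derivative $\mathcal C'(u)h=2|u|^2h+u^2\bar h$ satisfies $\mathcal C'(u)u=3\mathcal C(u)$ and $\mathcal C'(u)(iu)=i\mathcal C(u)$. Apply $P$ to $z=Lu+3t\lambda\mathcal C(u)$. The third derivatives of $\mathcal C(u)$ cancel, and we obtain
$$Pz=\lambda\mathcal C'(u)(u+xu_x+3tu_t)+4i\kappa L(ju).$$
Moreover,
$$L(ju)=jLu+2u_x\Im(\bar uz)+u\,\partial_x\Im(\bar uz).$$
Therefore
$$Pz=\lambda\mathcal C'(u)z_x+4i\kappa\big(jz+2u_x\Im(\bar uz)+u\,\partial_x\Im(\bar uz)\big).$$
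Expanding, and using $a=2\lambda+2\kappa$ and $b=\lambda-2\kappa$, gives (6.1). ∎

Since $\bar uu_x=\frac12(|u|^2)_x+ij$, both (6.1) and the linearization of (1.1) have the form
$$Ph=Ah_x+B_xh+icjh. \tag{6.2}$$
Here $c\in\mathbb R$, and $A,B$ are constant real combinations of the symmetric maps $h\mapsto|u|^2h$ and $h\mapsto u^2\bar h$. The difference of two solutions also solves (6.2), with the coefficients averaged over the segment joining the two solutions.

For $H(r,y)=\tau^{1/2}h(t,\tau y)$, equation (6.2) becomes
$$\mathcal PH=AH_y+B_yH+icJH,\qquad\mathcal P=\partial_r+\partial_y^3-y\partial_y-\tfrac12, \tag{6.3}$$
where the coefficients are now formed from $U$. For any weight $\omega(y)$,
$$\frac d{dr}\int\omega|H|^2=-3\int\omega'|H_y|^2+\int(\omega'''-y\omega')|H|^2+2\int\omega H\cdot\mathcal PH. \tag{6.4}$$

**Lemma 6.2.** *Suppose that two Schwartz solutions satisfy $\|F\|\le\delta\le1$ on $[1,T]$. Let $h$ be their difference, or the function $z$ of either one. Then $\|h(t)\|_2\lesssim\tau^{C\delta^2}\|h(1)\|_2$ on $[1,T]$.*

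*Proof.* By Lemma 3.1(a), $|A|\lesssim\delta^2$ and
$$|A_y|+|B_y|\lesssim\delta^2\big(1+\langle y\rangle^{-1/4-\theta/2}g\big)\qquad\text{for some }g\text{ with }\|g\|_2\le1.$$
Use (6.4) with $\omega=1+\delta^2\int_{-\infty}^y\langle x\rangle^{-1-2\theta}dx$. Since $A$ is symmetric,
$$2\int\omega H\cdot\mathcal PH=\int H\cdot\big(2\omega B_y-(\omega A)_y\big)H.$$
The Sobolev inequality gives
$$\int\langle y\rangle^{-1/4-\theta/2}g|H|^2\lesssim\|H\|_2^{3/2}\big(\|H\|_2+\|\langle y\rangle^{-1/2-\theta}H_y\|_2\big)^{1/2}. \tag{6.5}$$
By Young's inequality, the term containing $H_y$ is absorbed by $-3\int\omega'|H_y|^2$. Hence $\frac d{dr}\int\omega|H|^2\le C\delta^2\int\omega|H|^2$. ∎

The use of a one-sided weight for uniqueness follows [CCV].

**Lemma 6.3.** *Two solutions with the same data at $t=1$ coincide for $t\ge1$.*

*Proof.* Their rescaled difference $H$ lies in $L^\infty_{\rm loc}H^1_{\rm loc}$, and $\mathcal PH\in L^\infty_{\rm loc}L^2_{\rm loc}$. By mollification, (6.4) holds for compactly supported weights.

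Choose a smooth $\omega$ with $\omega'>0$ that equals $y^{-2}$ for $y\le-1$ and $3-y^{-2\theta}$ for $y\ge1$. Lemma 3.1(a),(b) allow us to pass from $\chi_R\omega$ to $\omega$ in (6.4). This weight satisfies
$$\omega'\gtrsim\langle y\rangle^{-1-2\theta}\omega,\qquad|\omega'''|+\langle y\rangle\omega'\lesssim\omega.$$
Repeat the preceding proof, applying (6.5) to $\omega^{1/2}H$. On bounded time intervals this gives $\frac d{dr}\int\omega|H|^2\lesssim\int\omega|H|^2$, so $H=0$. ∎

## 7. The pointwise bounds in Fourier space

### 7.1. The asymptotic ODE

For $\xi>0$ with $\eta=\tau\xi\ge1$, set $\rho=\eta^{1/2}$ and
$$\Gamma_\pm=\Gamma(r,\pm\xi)=\widehat{\chi_\rho F}(\pm\eta).$$
By (2.4),
$$|\Gamma_\pm-\hat f(t,\pm\xi)|\lesssim\eta^{-\theta/2}[F]. \tag{7.1}$$

**Lemma 7.1.** *Let $u$ be a Schwartz solution. At a given time write $F=\Sigma+G$, where $\sigma=\mathcal A\Sigma$ solves (1.2); the choice $\Sigma=0$ is allowed. Suppose $\|F\|,\|\Sigma\|\le\delta\ll1$, and put*
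$$\mathsf e=\eta^{-\theta/2}[G]+\eta^{-1}(\|\Sigma\|+\delta^3).$$
*Then, with $\partial_r$ taken at fixed $\xi$,*
$$U(-\eta^2)=\sum_\pm\Gamma_\pm\operatorname{Ai}_\pm(-\eta^2)+O(\eta^{-1/2}\mathsf e),\qquad\partial_r\Gamma=i\Omega[\Gamma]\Gamma+O(\mathsf e).$$

*Proof.* For real $g\in C_c^\infty$, let $\Psi_g=\mathcal A(e^{i\eta x}g(x/\rho))$. With $\zeta=(y+\eta^2)/\rho$, a Fourier computation gives
$$\Psi_g=e^{i(\eta y+\eta^3/3)}\psi(\zeta),\qquad\hat\psi(k)=e^{ik^2+ik^3/(3\rho^3)}\hat g(k).$$
So $\psi$ is uniformly Schwartz. In pairings with $\Psi_g$ we may therefore restrict to
$$I=\{y\le-1:\ |y+\eta^2|\le\eta\},$$
up to errors that decay rapidly in $\eta$. Integration by parts and the identity $\langle\operatorname{Ai},\Psi_g\rangle=g(0)$ give
$$\int_I\operatorname{Ai}_-\bar\Psi_g=O(\eta^{-1}),\qquad\int_I\operatorname{Ai}_+\bar\Psi_g=g(0)+O(\eta^{-1}). \tag{7.2}$$

We first describe $U$ on $I$. By variation of constants, for $y\le-1$,
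$$\sigma^{(k)}=\sum_\pm c_\pm(y)\operatorname{Ai}_\pm^{(k)}\quad(k=0,1),\qquad|c_\pm|+|yc_\pm'|\lesssim\|\Sigma\|.$$
By (7.2) and its conjugate, $c_\pm=\widehat{\chi_\rho\Sigma}(\pm\eta)+O(\|\Sigma\|/\eta)$ on $I$. To $G$ we apply Lemma 3.1(c) and (2.4). Altogether, on $I$,
$$\begin{aligned}U&=\sum\Gamma_\pm\operatorname{Ai}_\pm+O(\eta^{-1/2}\mathsf e\langle\zeta\rangle),\\ U_y&=\sum\Gamma_\pm\operatorname{Ai}_\pm'+O(\eta^{1/2}\mathsf e\langle\zeta\rangle)+(\mathcal AG)^\sharp.\end{aligned} \tag{7.3}$$
This proves the first claim.

Since $\Gamma_+=\widehat{\chi_{\tau\rho}f}(\xi)$ and $\tau\rho=\tau^{3/2}\xi^{1/2}$, we have
$$\partial_r\Gamma_+=-\tfrac32\langle U,\Psi_{x\chi'}\rangle+\langle N(U),\Psi_\chi\rangle.$$
The first term is $O(\mathsf e)$: use (2.4) for $G$ and (7.2) for $\sigma$. For bounded $\eta$ the second term is $O(\delta^3)$, which suffices.

For large $\eta$, insert (7.3) in the second term. The pointwise errors contribute $O(\delta^2\mathsf e)$, and $(\mathcal AG)^\sharp$ contributes $O(\delta^2\eta^{-3/4}[G])$. On $I$ we have $\operatorname{Ai}_\pm'=\pm i\eta\operatorname{Ai}_\pm$ and $|\operatorname{Ai}_\pm|^2=(4\pi\eta)^{-1}$, up to relative errors $O(\eta^{-1})$. The cubic monomials with frequencies near $-3\eta$, $-\eta$ and $3\eta$ contribute $O(\delta^3/\eta)$, by integration by parts. The monomials with frequency near $\eta$ add up to
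$$\frac i{4\pi}\big((a-b)|\Gamma_+|^2+2b|\Gamma_-|^2\big)\Gamma_+\operatorname{Ai}_+.$$
Now (7.2) gives the equation for $\Gamma_+$. Applying it to the solution $\bar u$ gives the equation for $\Gamma_-$. ∎

### 7.2. The low frequencies

For a Schwartz solution with $\|F\|\le1$ and a Schwartz function $\varphi$,
$$|\partial_r\langle U,\varphi\rangle|\lesssim_\varphi\|Z\|_{H^{-1}}. \tag{7.4}$$
Indeed, by (2.2) we need only consider
$$\langle JU,\varphi\rangle=\int\Im(\bar UZ)\,\Theta\,dy,\qquad\Theta(y)=\int_{-\infty}^yU\bar\varphi.$$
The functions $\Theta$ and $\Theta'$ are bounded and decay rapidly on the left. Hence $U\Theta$ and $\bar U\Theta$ are bounded in $H^1$, by Lemma 3.1(a),(b).

### 7.3. The bootstrap

For dyadic $R\ge1$, let $u^R$ be the solution with profile $\chi_Ru_*$ at $t=1$. These data have $X^s$ norm $O(\epsilon)$. The family is finite, because $u^R=u$ for large $R$.

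Assume that $\|F^R\|\le M\epsilon$ on $[1,T]$ for all $R$, where $M$ is large and $M^3\epsilon^2\ll1$. The constants in this subsection do not depend on $M$. Let
$$\epsilon_R=R^s\|u_*\|_{L^2(|x|>R)}+R^{s-1}\big(\|x\chi_Ru_*\|_2+\epsilon^3\big)\lesssim\epsilon.$$
Apply Lemma 6.2 and rescale. For $R'\ge R$, with $\ell=R/\tau$ and $\nu=CM^2\epsilon^2\le\theta/8$, we obtain
$$\|U^{R'}-U^R\|_2+\ell^{-1}\|Z^R\|_2\lesssim\epsilon_R\,\tau^{\nu-\theta}\ell^{-s}. \tag{7.5}$$
Since $\langle y\rangle^{-3/4}\in L^2$, we also have
$$\|xF^R\|_2\le\|Z^R\|_2+C(M\epsilon)^3. \tag{7.6}$$
By (2.3), $[F]\lesssim\epsilon$. This bound and those that follow hold for each $u^{R'}$ as well, by comparison with $u^{\min(R,R')}$.

On an interval $[r,r+1]$, choose $R\sim\tau$ and apply (7.4) to $u^R$. With (7.5) this gives
$$|\langle U(r')-U(r),\varphi\rangle|\lesssim_\varphi\epsilon\tau^{\nu-\theta}\qquad(r\le r'\le r+1). \tag{7.7}$$
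These increments are summable. By (2.4) and (2.5), $|\hat F(\eta)|\lesssim\epsilon$ for $|\eta|\le1$.

For fixed $\xi\ne0$, start from the first time $t\ge1$ at which $\eta=\tau|\xi|\ge1$. At that time $|\Gamma|\lesssim\epsilon$. Lemma 7.1 with $\Sigma=0$ gives $|\partial_r|\Gamma||\lesssim\epsilon\eta^{-\theta/2}$, which is integrable in $r$. By (7.1), $\|\hat F\|_\infty\lesssim\epsilon$. This closes the bootstrap, and we now fix $M$.

It remains to deduce (5.1). If $s=1$, take $R$ large in (7.5) and (7.6). If $s<1$, these estimates give, for $\ell=R/\tau\gtrsim1$,
$$\ell^s\|F\|_{L^2(|x|>\ell)}\lesssim\epsilon_R+\epsilon^3\ell^{s-1}.$$
Since $\sum_R\epsilon_R^2\lesssim\epsilon^2$, we obtain (5.1) by summing the squares.

## 8. The asymptotics

### 8.1. Convergence to the self-similar solution

By (7.7) and Lemma 3.1, $U(r)$ converges locally uniformly to a function $\sigma=\mathcal A\Sigma$ with $\|\Sigma\|\lesssim\epsilon$. For $R\sim\tau$, (7.5) shows that $U^R$ has the same limit and that $Z^R\to0$. Hence $Z[\sigma]=0$, which is (1.2). Lemma 4.2 and scale invariance give $\mathsf p[\sigma]=\mathsf p[u(1)]$. This proves (iv).

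**Lemma 8.1.** *Let $0\le\gamma\le\frac14$ and $0\le\nu\le\theta/2$, and put $E=\epsilon\tau^{\nu-\theta}$. Suppose that for all $t\ge1$ and all dyadic $R\geq1$,*
$$\|U-U^R\|_{-\gamma}+\ell^{-1}\|Z^R\|_{-\gamma}\lesssim E\ell^{-s},\qquad\ell=R/\tau. \tag{8.1}$$
*Then*
$$|U-\sigma|\lesssim E\langle y\rangle^{\gamma/2-(1-s)/8}.$$

*Proof.* The proof of (7.7) gives $|\langle U-\sigma,\varphi_0\rangle|\lesssim E$. Put $Y=\langle y\rangle$. If $Y\ge\tau^8$, the claim follows from $|U|+|\sigma|\lesssim\epsilon Y^{-1/4}$.

Otherwise choose dyadic $1\le R_0\le R_1$ with $R_0\sim\tau Y^{-1/8}$ and $R_1\sim\tau$, and write
$$U-\sigma=(U^{R_0}-\sigma)+(U^{R_1}-U^{R_0})+\sum_{R\ge R_1}(U^{2R}-U^R).$$
By (4.2), the first term is $\lesssim E\big(Y^{\gamma/2-(1-s)/8}+Y^{-1/8+s/8}\big)$. By (4.3) with $\ell=1$, the second is $\lesssim EY^{\gamma/2-1/4+s/8}$. By (4.3) with $\ell=R/\tau$, the sum is $\lesssim EY^{\gamma/2-1/4}\sum\ell^{-\theta}$. ∎

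### 8.2. The outer regions

By (7.5), Lemma 8.1 applies with $\gamma=0$ and $\nu=C\epsilon^2$. Thus $|U-\sigma|\lesssim\min(E,\epsilon\langle y\rangle^{-1/4})$, and so
$$\|\mathcal C(U)-\mathcal C(\sigma)\|_2\lesssim\epsilon^2E(\log2\tau)^{1/2}\lesssim E\tau^{\epsilon^2}.$$
Combining this with (7.5) gives $\|\mathcal L(U^R-\sigma)\|_2\lesssim E\tau^{\epsilon^2}\ell^{1-s}$ for $\ell\gtrsim1$. By (2.3) and (2.5), the remainder $G=F-\Sigma$ satisfies
$$[G]+|\hat G(0)|\lesssim\epsilon\tau^{-\theta+C\epsilon^2}. \tag{8.2}$$
Lemma 3.1(b), applied to $G$, proves (i).

We can now use Lemma 7.1 with
$$\mathsf e\lesssim\mathsf e_1:=\epsilon\eta^{-1}+\epsilon\tau^{-\theta+C\epsilon^2}\eta^{-\theta/2}.$$
At fixed $\xi$, we have $\int_r^\infty\mathsf e_1\,dr'\lesssim\mathsf e_1(r)$. Hence the moduli $|\Gamma_\pm|$ converge with error $O(\mathsf e_1)$, and $\Omega[\Gamma]=\Omega_\infty+O(\epsilon\mathsf e_1)$ for some $\Omega_\infty$. The derivative of $\Gamma e^{-i\Omega_\infty\log\eta}$ is then $O(\mathsf e_1)$. Call its limit $W$. Then $\Omega_\infty=\Omega[W]$, and
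$$\Gamma=We^{i\Omega[W]\log\eta}+O(\mathsf e_1).$$
The first formula of Lemma 7.1 gives (ii), and (7.1) gives (5.2).

## 9. The energy estimate without loss

**Proposition 9.1.** *There is $\gamma=C\epsilon^2$ such that, for $h=u-u^R$ and for $h=z^R$,*
$$\|H(r)\|_{-\gamma}\lesssim\|h(1)\|_2\qquad\text{for all }t\ge1.$$

This gives (8.1) with $\nu=0$. Lemma 8.1 then proves (iii), and completes the proof of Theorem 5.1.

*Proof.* **Step 1: smooth coefficients.** Define $\tilde U=\sigma+\mathcal A(\chi G)$. By (2.4) and (8.2),
$$\|\mathcal A^{-1}(U-\tilde U)\|\lesssim\epsilon\tau^{-\theta+C\epsilon^2}. \tag{9.1}$$
We claim that
$$|\partial_y^k\tilde U|+|\partial_y^k\mathcal L\tilde U|+\langle y\rangle^{-1/2}|\partial_y^k\partial_r\tilde U|\lesssim_k\epsilon\langle y\rangle^{k/2-1/4}. \tag{9.2}$$
The first two bounds follow from (4.1) and (3.3). For the third, use $F_r=(xF)_x+\mathcal A^{-1}N(U)$. Lemma 3.1 gives $\|\langle y\rangle^{-1/2}N(U)\|_2\lesssim\epsilon^3$. The identity $y\mathcal A=\mathcal A(x+\partial_x^2)$ and interpolation give $\|\langle y\rangle^{1/2}\mathcal A(\chi e^{i\eta x})\|_2\lesssim\langle\eta\rangle$. Hence $|\widehat{\chi F_r}(\eta)|\lesssim\epsilon\langle\eta\rangle$, and (3.3) applies with $n=1$.

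Each $u^R$ has smooth, compactly supported data of size $O(\epsilon)$, so it has an approximation of the same kind. The bounds (9.1) and (9.2) are preserved under convex combinations.

Let $D=A-B$, with $A$ and $B$ as in (6.3). Form $\tilde A,\tilde D,\tilde J$ from the approximations in the same way that $A,D,J$ are formed from the solutions. Then
$$\begin{gathered}|\partial_y^k\tilde A|+|\partial_y^k\tilde D|\lesssim\epsilon^2\langle y\rangle^{(k-1)/2},\qquad|\tilde J|+\langle y\rangle^{1/2}|\tilde J_y|\lesssim\epsilon^2,\\ |\partial_r\tilde D_y|+|\partial_y^4\tilde D-4y\tilde D_{yy}|\lesssim\epsilon^2\langle y\rangle^{1/2}.\end{gathered} \tag{9.3}$$
The bound on $\tilde J_y$ uses $\partial_y\Im(\bar vv_y)=-\Im(\bar v\mathcal Lv)$. The last bound follows by differentiating the identity
$$(vw)'''-4y(vw)'=2vw-(\mathcal Lv)'w-v(\mathcal Lw)'-3w'\mathcal Lv-3v'\mathcal Lw.$$

**Step 2: a normal form.** Fix $r_0$, corresponding to a time $t_0$. Solve
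$$\mathcal P\phi=\tilde A\phi_y+(\tilde D_y+ic\tilde J)\phi \tag{9.4}$$
backward from Schwartz data at $r_0$. The energy method gives a Schwartz solution. Indeed, $\tilde A$ is symmetric, and (9.2) closes the estimates for $\sum_{2k+l\le n}\|y^k\partial_y^l\phi\|_2$ for every even $n$.

Define the symmetric matrix and the corrected derivative
$$Q=-\frac y{3\langle y\rangle^2}\tilde D_y,\qquad\phi_1=\phi_y+Q\phi.$$
By (9.3),
$$|\partial_y^kQ|\lesssim\epsilon^2\langle y\rangle^{k/2-1},\qquad Q_r+Q_{yyy}-yQ_y=-\tilde D_{yy}+O(\epsilon^2\langle y\rangle^{-1/2}).$$
We have $\mathcal P\phi_y=\phi_y+\partial_y\mathcal P\phi$ and
$$\mathcal P(Q\phi)=Q\mathcal P\phi+(Q_r+Q_{yyy}-yQ_y)\phi+3(Q_y\phi_y)_y.$$
In the sum of these two identities, the unbounded terms $\pm\tilde D_{yy}\phi$ cancel. What remains is
$$\mathcal P\phi_1=\phi_1+(\tilde A+3Q_y)\partial_y\phi_1+O\big(\epsilon^2|\phi_1|+\epsilon^2\langle y\rangle^{-1/2}|\phi|\big).$$
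Put $\Lambda=\|\langle y\rangle^{-1/2}\phi\|_2$. The matrix $\tilde A+3Q_y$ is symmetric and its derivative is $O(\epsilon^2)$. Therefore
$$\frac d{dr}\|\phi_1\|_2^2\ge(2-C\epsilon^2)\|\phi_1\|_2^2-C\epsilon^2\Lambda^2. \tag{9.5}$$
Directly from (9.4),
$$\Big|\frac d{dr}\|\phi\|_2^2\Big|\lesssim\epsilon^2\|\phi\|_2^2. \tag{9.6}$$

**Step 3: a monotone energy.** Apply (6.4) to $\phi$ with $\omega=1+\langle y\rangle^{-1}$. Here $-y\omega'=y^2\langle y\rangle^{-3}$, so the Poincaré inequality near $0$ gives
$$\Lambda^2\lesssim\int(-y\omega')|\phi|^2+\|\phi_y\|_2^2.$$
Integrating by parts once in the terms containing $\omega'''$ and $\tilde D_y$, we find
$$\Big|\int\omega'''|\phi|^2\Big|\lesssim\Lambda\|\phi_y\|_2,\qquad\Big|\int\omega\phi\cdot\mathcal P\phi\Big|\lesssim\epsilon^2\Lambda\big(\|\phi_y\|_2+\Lambda\big).$$
Since $\|\phi_y-\phi_1\|_2\lesssim\epsilon^2\Lambda$, it follows that
$$\frac d{dr}\int\omega|\phi|^2\ge c_0\Lambda^2-C_0\|\phi_1\|_2^2$$
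for some $c_0,C_0>0$. By (9.5), the energy
$$\int\omega|\phi|^2+C_0\|\phi_1\|_2^2\sim\|\phi\|_{H^1}^2$$
is nondecreasing in $r$ when $\epsilon$ is small.

**Step 4: duality.** Normalize $\|\phi(r_0)\|_2=1$ and put $n=\|\phi(r_0)\|_{H^1}$. We must show that
$$|\Re\langle H(r_0),\phi(r_0)\rangle|\lesssim n^{C\epsilon^2}\|h(1)\|_2. \tag{9.7}$$
If $n\ge t_0^{\theta/12}$, this follows from Lemma 6.2.

Otherwise put $r_1=r_0-\log n$, which corresponds to a time in $[1,t_0]$. Step 3 gives $\|\phi\|_{H^1}\lesssim n$ on $[r_1,r_0]$. Integrating (9.5) and (9.6) backward gives $\|\phi(r_1)\|_{H^1}\lesssim n^{C\epsilon^2}$. By Step 3 again, this last bound holds for all $r\le r_1$.

By (6.3) and (9.4),
$$\frac d{dr}\Re\langle H,\phi\rangle=\Re\big\langle H,\ (\tilde A-A)\phi_y+(\tilde D-D)_y\phi+ic(\tilde J-J)\phi\big\rangle.$$
By (9.1) and Lemma 3.1(a), the first coefficient is $O(\epsilon^2\tau^{-\theta+C\epsilon^2})$ in $L^\infty$. The other two obey the same bound in $L^\infty+L^2$. With Lemma 6.2, the right side is therefore $O(\tau^{-\theta/2}\|h(1)\|_2\|\phi\|_{H^1})$. Integrating from $t=1$ to $t_0$, we obtain
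$$|\Re\langle H(r_0),\phi(r_0)\rangle|\lesssim\big(n^{C\epsilon^2}+n^{1+\theta/2}t_0^{-\theta/6}\big)\|h(1)\|_2.$$
Since $n\le t_0^{\theta/12}$, this proves (9.7). ∎

## 10. Data at time zero and sharpness

### 10.1. Proof of Corollary 1.2

We may assume that $m<1$, and we now allow constants to depend on $m$. We first show that there is $c>0$ such that, for $0<t\le1$,
$$|e^{-t\partial_x^3}f(x)|\lesssim t^{-1/4+c}\langle x\rangle^{-1/4-c}\big(\|f\|_{H^m}+\|\langle x\rangle^sf\|_2\big). \tag{10.1}$$
Normalize the last factor to be $1$. Split $f=f_{\rm lo}+f_{\rm hi}$ smoothly at frequency $n=(\langle x\rangle/t)^{1/12}$, and fix $s'\in(\frac12,s)$.

By interpolation, $\|\langle x\rangle^{s'}f_{\rm hi}\|_2\lesssim n^{-m(1-s'/s)}$. The Airy kernel is $O(t^{-1/4}|x-x'|^{-1/4})$. By Cauchy–Schwarz, $f_{\rm hi}$ therefore contributes $O((t\langle x\rangle)^{-1/4}n^{-m(1-s'/s)})$.

For the low frequencies, $\|\langle x\rangle^{1/2}\partial_x^ke^{-t\partial_x^3}f_{\rm lo}\|_2\lesssim n^{1+k}$ for $k=0,1$. By the Sobolev inequality, $f_{\rm lo}$ contributes $O(\langle x\rangle^{-1/2}n^{3/2})$. This proves (10.1).

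Let $u_0\in C_c^\infty$, and let $u^R$ be the solution with data $\chi_Ru_0$ at $t=0$. Assume that
$$\|f^R\|_{H^m}+\|\langle x\rangle^sf^R\|_2\le M\epsilon\qquad\text{on }[0,T]\subset[0,1],\ \text{for all dyadic }R.$$
For $h$ solving (6.2) and $\omega=1+\int_{-\infty}^x\langle x'\rangle^{-1-4c}dx'$, integration by parts and (10.1) give
$$\frac d{dt}\int\omega|h|^2+3\int\omega'|h_x|^2\lesssim\|h\|_2^2+t^{-1/2+2c}\int\langle x\rangle^{-1/2-2c}|h|\big(|h|+|h_x|\big).$$
Since $t^{-1+4c}$ is integrable, $\|h(t)\|_2\lesssim\|h(0)\|_2$, with a constant independent of $M$.

Applied to $u(\cdot+k)-u$ with $|k|\le1$, this estimate propagates the $H^m$ norm, through the characterization of $H^m$ by differences. Applied to $u-u^R$ and $z^R$, it gives $\|\langle x\rangle^sf\|_2\lesssim\epsilon$, as at the end of Section 7.3. Here we use conservation of mass and the bound $t\|\mathcal C(u^R)\|_2\lesssim(M\epsilon)^3$, which follows from (10.1). The same holds for every member of the family, so the bootstrap closes.

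The $L^2$ difference estimate extends the flow on $[0,1]$ to all data in the corollary. The limit solves (1.1) for $t>0$, by Lemma 3.1. Its profile at $t=1$ is $O(\epsilon)$ in $X^s$, so Theorem 1.1 and the continuity statement of Section 5 apply. Finally, $\mathsf p[u(1)]=\mathsf p[u_0]$ by Lemma 4.2 and the continuity of $\Phi$ with respect to the potential in $L^1$. ∎

### 10.2. Proof of Proposition 1.3

**(a)** Apply Theorem 1.1 to $\epsilon u_*$, with $u_*$ a Schwartz function, and let $\epsilon\to0$. By the compactness argument of Section 5, $u/\epsilon\to e^{-t\partial_x^3}u_*$ and $\hat f/\epsilon\to\hat u_*$. Letting $t\to\infty$ afterwards in (5.2) and (iii), we see that
$$W/\epsilon\to\hat u_*,\qquad\sigma/\epsilon\to\hat u_*(0)\operatorname{Ai}.$$
So any improved estimate would also hold for the linear flow, uniformly for bounded data in $X^s$. Fix $0\le g\in C_c^\infty(1,2)$ with $g\ne0$. Each of the following three families is bounded in $X^s$.

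At $t=1$, take $F=Y^{-s-1/4}g(x/Y)\operatorname{Ai}(Y-x)$. Then $\mathcal AF(Y)\sim Y^{1/4-s}$ as $Y\to\infty$, which saturates (i).

At $t=1$, take $F=\rho^{-1-\theta}e^{i\eta x}g(x/\rho)$ with $\rho=\eta^{1/2}\to\infty$. At $y=-\eta^2$,
$$\mathcal AF-\sum_\pm\hat F(\pm\eta)\operatorname{Ai}_\pm=\rho^{-\theta}\operatorname{Ai}_+(y)\Big(\int(e^{-ix^2/4}-1)g\,dx+o(1)\Big).$$
This has size $|y|^{-(2s+1)/8}$, which saturates (ii).

Finally, take $u_*=R^{-1-\theta}g(-x/R)$. At the time when $\tau=R$,
$$U(0)-\hat u_*(0)\operatorname{Ai}(0)=\tau^{-\theta}\int(\operatorname{Ai}(x)-\operatorname{Ai}(0))g\,dx.$$
The integral is nonzero, so this saturates (iii).

**(b)** Take $u_*=\epsilon g$ with $g$ a Gaussian, and fix a small $\xi>0$. The function $S$ is itself a solution with small data in $X^1$, so it has an asymptotic profile $W_S$. As in (a), when $\epsilon\to0$,
$$\epsilon^{-2}\Omega[W](\xi)\to\frac{a+b}{4\pi}|\hat g(\xi)|^2,\qquad\epsilon^{-2}\Omega[W_S](\xi)\to\frac{a+b}{4\pi}|\hat g(0)|^2.$$
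For small $\epsilon$ the two phase corrections therefore differ.

By (ii), along the ray $x=-3t\xi^2$ the function $(12\pi t\xi)^{1/2}(u-S)$ is, up to $o(1)$, a sum of four exponentials. The one with coefficient $W(\xi)$ is orthogonal to the other three under averaging in $\log t$. Hence
$$\limsup_{t\to\infty}t^{1/2}|u-S|\gtrsim\epsilon\xi^{-1/2}.$$
Since $\xi$ can be arbitrarily small, no uniform constant exists.

**(c)** At $t=1$, take $Y$ large and
$$F=(\log Y)^{-1/2}\,Y^{1/4}x^{-1}\operatorname{Ai}(-Y-x)\,\mathbf 1_{[Y^{1/4},Y]}(x).$$
Then $\||x|^{1/2}F\|_2\lesssim1$. The phases of $\operatorname{Ai}_\pm(-Y-x)$ have second derivatives of size $Y^{-1/2}$, so van der Corput's lemma gives $\|\hat F\|_\infty\lesssim1$. However, $Y^{1/4}\mathcal AF(-Y)\sim(\log Y)^{1/2}$, which contradicts (1.3).

**(d)** Take $u(0)=e^{inx}v_0$, where $v_0\ne0$ is a small Schwartz function. Write
$$u=e^{i(nx+n^3t)}v(T,x+3n^2t),\qquad T=3nt.$$
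Then
$$v_T+iv_{xx}=\frac{i(a-b)}3|v|^2v+\frac1{3n}\big(N(v)-v_{xxx}\big).$$
As $n\to\infty$, the $H^2$ energy estimate shows that $v$ converges on bounded intervals of $T$ to the solution $v_\infty$ of the limiting cubic Schrödinger equation. The $X^s$ norm is invariant under modulation and weakly lower semicontinuous. So for fixed $T$,
$$\liminf_{n\to\infty}\|f(T/3n)\|_{X^s}\ge\|e^{iT\partial_x^2}v_\infty(T)\|_{X^s}.$$

By small data modified scattering for the cubic Schrödinger equation [IT], the Fourier transform of $e^{iT\partial_x^2}v_\infty(T)$ equals
$$W_0e^{ic|W_0|^2\log T}+o(1)\qquad\text{in }L^2\cap L^\infty.$$
Here $c\ne0$, and $W_0$ is continuous, nonzero and square integrable. Since $|W_0|$ is not constant, these functions are not equicontinuous as $T\to\infty$. By (2.4), the profiles are unbounded in $X^s$. Taking $T$ large and then $n$ large proves (d). ∎
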